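\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}[1]{\mathsf F_{#1}}
\newcommand{\ACK}{\textsf{ACKERMANN}}
\newcommand{\TOWER}{\textsf{TOWER}}
\newcommand{\EXP}{\textsf{EXPTIME}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ser}{\mathbb Q\langle\!\langle\Sigma\rangle\!\rangle}

\begin{document}
\title[Pushdown Bisimilarity and the Smaller Automaton]
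{The Complexity of Pushdown Bisimilarity is Governed by the Smaller Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bisimilarity of pushdown processes is \ACK-complete, and is known to be
primitive-recursive when both processes are real-time and have boundedly many
control states. We show that it is enough to restrict one of them: comparing an
arbitrary first-order grammar with a real-time process that has $m$ control
states reduces in elementary time to the $m$-state problem. Conversely, for
every $m\ge6$ there is a single $m$-state process with which bisimilarity is
$\F{m-3}$-hard. No such hierarchy exists for deterministic automata:
equivalence with any fixed deterministic pushdown automaton is decidable in
randomised exponential time.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

The two inputs of an equivalence check seldom play the same role. One is a
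\emph{specification}, which is small and written once. The other is an
\emph{implementation}, which is large and may organise its recursion quite
differently. For a small example, consider the pushdown process $pX$ with rules
\[
 pX\step a pXY,\qquad pX\step c p,\qquad pY\step b p\;.
\]
It receives some requests $a$, then a signal $c$, and then sends one answer $b$
per request. The recursive program
\begin{gather*}
 A(x)\step a A'(x),\qquad A'(x)\step a A(B(B(x))),\\
 A(x)\step c x,\qquad A'(x)\step c B(x),\qquad B(x)\step b x\;,
\end{gather*}
started in $A(\mathit{nil})$, is bisimilar to it, although it records the
requests two at a time. The stacks do not move together, so there is no obvious
product of the two systems.

S\'enizergues proved that such questions are decidable, first for the language
equivalence of deterministic pushdown automata (DPDA)~\cite{Sen01}, and then
for the bisimilarity of pushdown processes with deterministic silent
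steps~\cite{Sen05}. Jan\v car~\cite{Jan12,Jan21} gave other proofs in the
equivalent language of first-order grammars. We ask how much of the cost of
these problems remains when only the specification is kept small.

\subsubsection*{Computational Complexity}
Jan\v car and Schmitz~\cite{JS19} placed bisimilarity in \ACK, matching the
lower bound of~\cite{Jan14}. For real-time processes with $m$ control states
they obtained the bound $\F{m+4}$, in the fast-growing hierarchy
of~\cite{Sch16}. Zhang, Yin, Long, and Xu~\cite{ZYLX20} then showed that the
real-time problem is \ACK-hard as well, and $\F{m-1}$-hard for $m\ge4$ states.
For DPDA, the best published upper bound that we know of is
\TOWER~\cite{Sti02,Jan14}.

These upper bounds are obtained by putting both processes into one system. They
thus give nothing better than \ACK\ for comparing a pushdown process with a
context-free one (a BPA, where $m=1$), or even with a fixed one. One-sided
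restrictions have mostly been studied for finite-state specifications, where
the problem is \textsf{PSPACE}-complete~\cite{KM10}; see~\cite{GP23} for
deciding whether such a specification exists. For DPDA they have a long history
as decidability results that preceded the general theorem,
e.g.~\cite{GF80,OIH81}.

\subsubsection*{Contributions}
We show that the level of the hierarchy is bounded in terms of one side alone;
see Table~\ref{tab}. Our main result (Theorem~\ref{th-red}) is an elementary
reduction that absorbs an arbitrary first-order grammar into the stack alphabet
of a real-time specification, without adding a control state. Hence the problem
is in $\F{m+4}$ as soon as one process is real-time with $m$ states, and it is
elementary if one process is a BPA. In particular, bisimilarity with a fixed
real-time process is always primitive-recursive. This is tight up to an
additive constant in the index: some fixed $m$-state process already yields an
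$\F{m-3}$-hard problem (Theorem~\ref{th-low}).

\begin{table}[tbp]
\caption{Comparing an arbitrary first-order grammar with a restricted
specification. In the third row, the lower bound holds for some specification
and the upper bound for all of them.}\label{tab}
\centering\small
\begin{tabular}{lll}
\toprule
Specification & Lower bound & Upper bound\\
\midrule
BPA & \EXP~\cite{Kie13} & $5$-\EXP\ [this paper]\\
real-time, $m\ge4$ states & $\F{m-1}$~\cite{ZYLX20} & $\F{m+4}$ [this paper]\\
fixed, real-time, $m\ge6$ states & $\F{m-3}$ [this paper] & $\F{m+4}$ [this paper]\\
fixed, deterministic & & randomised \EXP\ [this paper]\\
\bottomrule
\end{tabular}
\end{table}

For a deterministic specification, where we also allow silent steps, the
dependence on the implementation is only exponential (Theorem~\ref{th-det}).
Two DPDA of sizes $n_1$ and $n_2$ can be compared in randomised time
$f(n_1)\cdot2^{\poly(n_2)}$, for a computable $f$. We do not determine the
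complexity of DPDA equivalence itself, which is the main open problem of the
area: when both automata are large, our results do not improve on the known
bounds.

After the definitions of Section~\ref{sec-fog}, Section~\ref{sec-bisim}
characterises bisimilarity without reference to the stack of the implementation.
It rests on the \emph{balancing} step of~\cite{Sen01,Sti02,Jan12}, which we
apply at every move and always on the same side. Section~\ref{sec-red} turns
this characterisation into a bisimilarity question. It uses Walukiewicz's
treatment of returns in pushdown games~\cite{Wal01} and the usual encoding of
Boolean gates by bisimilarity (see e.g.~\cite{BGS92,JSr08}). The complexity
bounds follow in Section~\ref{sec-bounds}. Section~\ref{sec-det} treats
deterministic specifications by linear algebra over a division ring, in the
manner of Harju and Karhum\"aki~\cite{HK91}.

\section{First-Order Grammars and Pushdown Systems}\label{sec-fog}

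Implementations will be first-order grammars and specifications will be
pushdown systems. Our conventions are close to those of~\cite{JS19}.

\subsection{Grammars}
A \emph{first-order grammar} $\G$ has a finite set $\N$ of ranked
nonterminals, a finite set $\Sigma$ of actions, and finitely many rules
$A(x_1,\dots,x_r)\step a t$. Here $A\in\N$ has arity $r$, $a\in\Sigma$, and $t$
is a finite term over $\N$ and $x_1,\dots,x_r$. We abbreviate such a rule to
$A\step a t$. For a tuple $\theta=(\theta_1,\dots,\theta_r)$, let $t[\theta]$
be the result of substituting $\theta_i$ for $x_i$. The rule induces the
transitions $A(\theta)\step a t[\theta]$; thus terms are only rewritten at the
root.

The size $|\G|$ counts repeated subterms of a right-hand side once. We write
$\|\G\|$ for the size with right-hand sides written as trees, so that
$\|\G\|\le2^{\poly(|\G|)}$.

\subsubsection*{Normal Form}
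A \emph{sink word} for $(A,i)$ is a word $w$ with
$A(x_1,\dots,x_r)\step w x_i$. We assume throughout that
\begin{enumerate}
\item the term to be compared is a nullary nonterminal $S$, and
\item every argument of every nonterminal has a sink word.
\end{enumerate}
Both can be enforced in polynomial time. For (1), let a closed regular term be
given as a finite graph. For each node $s$, with label $B$ and successors
$s_1,\dots,s_r$, add a nullary $S_s$ with a rule
$S_s\step a t[S_{s_1},\dots,S_{s_r}]$ for every rule $B\step a t$. For (2),
delete from all terms the argument positions without sink words. A variable
$x_j$ that survives in a right-hand side for $A$ can be reached by
concatenating sink words, so the $j$th argument of $A$ is kept. The deletion
therefore produces a grammar, and it commutes with transitions.

\subsubsection*{Grammatical Constants}
Fix a shortest sink word $w_{A,i}$ for each $(A,i)$. Let $d\ge1$ be the least
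bound on their lengths. It satisfies $d\le2^{\poly(|\G|)}$, and the words can
be found by dynamic programming in time
$\poly(|\G|,d)$~\cite[Sec.~2.3]{JS19}. Let $h$ be the maximal height of a
right-hand side, and put
\begin{equation}\label{eq-D}
 D=1+(h+1)d\;.
\end{equation}

\subsection{Pushdown Systems}
A \emph{pushdown system} (PDS) $M=(Q,\Sigma,\Gamma,\Delta)$ has $m=|Q|$ control
states, a stack alphabet $\Gamma$, and a finite set $\Delta$ of rules. A rule is
either $pX\step a q\beta$ with $a\in\Sigma$ and $\beta\in\Gamma^*$, or a silent
rule $pX\step\eps q$, which must then be the only rule for $pX$. General
deterministic silent rules can be brought to this
form~\cite[Prop.~11]{JS19}. The system is \emph{real-time} if it has no silent
rules, and \emph{deterministic} if it has at most one rule for each $p$, $X$,
and $a$. Let $\ell\ge1$ be the least bound on the lengths of the words $\beta$.

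A \emph{configuration} is a word $H=p\gamma\in Q\Gamma^*$, and its
\emph{height} is $|\gamma|$. Rules rewrite prefixes, so $H\delta$ is $H$ with
$\delta$ placed below its stack. In the labelled transition system $\LL_M$ we
let $H\step a H'$ if some silent steps followed by one $a$-step lead from $H$
to $H'$. A PDS can be translated in polynomial time into a first-order grammar,
in which a configuration of height $k$ becomes a bisimilar term with at most
$m(k+1)$ distinct subterms~\cite[Sec.~6.1]{JS19}. Our results thus cover
implementations given as pushdown systems.

\section{Bisimulation Equivalence}\label{sec-bisim}

\subsection{Equivalence Levels}
All our transition systems are finitely branching. Let $\sim_0$ relate all
states. Let $s\sim_{k+1}t$ if every transition of either state is matched by an
equally labelled transition of the other, with targets related by $\sim_k$.
These relations form a descending chain of equivalences, whose intersection is
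\emph{bisimilarity} $\sim$.

\begin{problem}[Bisimilarity with a Specification]\leavevmode
\begin{description}
\item[input] A first-order grammar $\G$ with a nullary nonterminal $S$, and a
PDS $M$ with a configuration $H_0$.
\item[question] Does $S\sim H_0$ hold?
\end{description}
\end{problem}

We use two earlier results as black boxes.

\begin{theorem}[{\cite[Cor.~10]{JS19}}]\label{th-js}
For each fixed $m$, the bisimilarity of two configurations of height one in a
real-time PDS with $m$ control states is in $\F{m+4}$.
\end{theorem}

\begin{theorem}[{\cite{Jan21}; see \cite[Thms.~3 and~5]{JS19}}]\label{th-quad}
From a first-order grammar one can compute a number $\kappa$ with the following
property. If two terms have together $n$ distinct subterms and are related by
$\sim_{\kappa n^2}$, then they are bisimilar.
\end{theorem}

We also need the standard gadget for disjunction.

\begin{fact}\label{f-or}
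Suppose that the transitions of the states $s_i$ and $u_{ij}$, for
$i,j\in\{0,1\}$, are exactly
\[
 s_0\step a u_{00},\quad s_0\step a u_{11},\quad
 s_1\step a u_{01},\quad s_1\step a u_{10},\quad
 u_{ij}\step a t_i,\quad u_{ij}\step b t'_j\;.
\]
If $t_0\sim_k t_1$ or $t'_0\sim_k t'_1$, then $s_0\sim_{k+1}s_1$. Moreover,
$s_0\sim s_1$ if and only if $t_0\sim t_1$ or $t'_0\sim t'_1$.
\end{fact}
\begin{proof}
If $t_0\sim_k t_1$, match $u_{00}$ with $u_{10}$ and $u_{11}$ with $u_{01}$.
If $t'_0\sim_k t'_1$, use the other matching. Conversely, $s_0\sim s_1$ gives
$u_{00}\sim u_{10}$ or $u_{00}\sim u_{01}$, and so $t_0\sim t_1$ or
$t'_0\sim t'_1$.
\end{proof}

\subsection{Mixed Terms}
A \emph{mixed term} is a finite closed term over $\N$ in which leaves may also
be configurations of $M$. A configuration moves as in $\LL_M$, and any other
mixed term moves by the rules of $\G$. For every finite term $t$ and tuples
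$\theta,\theta'$ of mixed terms,
\begin{equation}\label{eq-cong}
 \text{if $\theta_i\sim_k\theta'_i$ for all $i$, then }
 t[\theta]\sim_k t[\theta']\;.
\end{equation}
This follows by induction on $k$. It is immediate if $t$ is a variable.
Otherwise the transitions of the two terms lead to $t'[\theta]$ and
$t'[\theta']$, for the same pairs $(a,t')$ with $t\step a t'$.

\subsection{Claims}
Let $\Ball(H)$ be the set of configurations reachable from $H$ in at most $d$
transitions. A \emph{claim} is a triple $c=\langle A,\theta,H\rangle$, where $A$
is a nonterminal of some arity $r$ and $\theta\in\Ball(H)^r$. The claim is
\emph{true} if $A(\theta)\sim H$. It mentions only one nonterminal of the
implementation. Everything below that nonterminal has been replaced by nearby
configurations of the specification.

A \emph{test} is an expression $[H\approx H']$. We define positive Boolean
formulas over claims and tests by
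\begin{align*}
 \Phi(x_j,\theta,H)&=[\theta_j\approx H]\;,\\
 \Phi(B(t_1,\dots,t_k),\theta,H)&=
   \bigvee_{\theta'\in\Ball(H)^k}\Big(\langle B,\theta',H\rangle\wedge
   \bigwedge_{i=1}^k\Phi(t_i,\theta,\theta'_i)\Big)\;,\\
 \Psi\langle A,\theta,H\rangle&=
   \bigwedge_{A\step a t}\;\bigvee_{H\step a H'}\Phi(t,\theta,H')\;\wedge
   \bigwedge_{H\step a H'}\;\bigvee_{A\step a t}\Phi(t,\theta,H')\;.
\end{align*}
For a set $Z$ of claims, we write $Z\models\varphi$ if $\varphi$ evaluates to
true when a claim is read as its membership in $Z$ and a test $[H\approx H']$
is read as $H\sim H'$. The set $Z$ is \emph{self-supporting} if
$Z\models\Psi(c)$ for all $c\in Z$.

\begin{lemma}\label{lem-claims}
Every claim in a self-supporting set is true, and the set of all true claims is
self-supporting.
\end{lemma}
\begin{proof}
Let $Z$ be self-supporting. We show by induction on $k$ that
$A(\theta)\sim_kH$ for all $\langle A,\theta,H\rangle\in Z$. The case $k=0$ is
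trivial. Assuming the statement for $k$, we prove by induction on $t$ that
\begin{equation}\label{eq-sound}
 Z\models\Phi(t,\theta,H)\quad\text{implies}\quad t[\theta]\sim_kH\;.
\end{equation}
For a variable this is the meaning of the test. For $t=B(t_1,\dots,t_k')$,
with $k'$ the arity of $B$, a satisfied disjunct provides $\theta'$ with
$\langle B,\theta',H\rangle\in Z$ and $t_i[\theta]\sim_k\theta'_i$ for all $i$.
Then $t[\theta]\sim_kB(\theta')\sim_kH$ by~\eqref{eq-cong}. In view
of~\eqref{eq-sound}, the condition $Z\models\Psi\langle A,\theta,H\rangle$
yields $A(\theta)\sim_{k+1}H$.

Now let $Z$ be the set of true claims. It suffices to show that
$t[\theta]\sim H$ implies $Z\models\Phi(t,\theta,H)$, again by induction on $t$.
This is clear for a variable. Let $t$ have root $B$ and arguments $t_i$. We have
$t[\theta]\step{w_{B,i}}t_i[\theta]$, and $H$ matches this path by one that
ends in some $\theta'_i\in\Ball(H)$ with $t_i[\theta]\sim\theta'_i$. Thus
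$Z\models\Phi(t_i,\theta,\theta'_i)$ for all $i$. Furthermore
$B(\theta')\sim t[\theta]\sim H$ by~\eqref{eq-cong}, so the disjunct for
$\theta'$ is satisfied.
\end{proof}

\section{Absorbing the Implementation}\label{sec-red}

In this section $M$ is real-time. Lemma~\ref{lem-claims} describes a game on
the stack of $M$, whose positions carry a large amount of finite information.
This information can be stored in the topmost stack symbol only as long as the
game does not pop. We therefore proceed in two steps: we first remove the pops,
and then express the resulting game by bisimilarity.

\subsection{Stack Circuits}
A \emph{stack circuit} over $M$ is a finite set of \emph{gates}. Each gate is
defined by a positive Boolean formula, constants allowed, whose atoms are tests
$[H\approx H']$ and \emph{calls} $g'\cdot\beta$, where $g'$ is a gate and
$\beta\in\Gamma\cup\{\eps\}$. The definitions may be cyclic. Let $W$ be a set
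of pairs $(g,\gamma)$ of a gate and a word in $\Gamma^*$. We evaluate a formula
\emph{at $\gamma$} by reading $[H\approx H']$ as $H\gamma\sim H'\gamma$ and
$g'\cdot\beta$ as $(g',\beta\gamma)\in W$. The set $W$ is \emph{consistent} if,
for all $(g,\gamma)\in W$, the formula of $g$ holds at $\gamma$. The union of
all consistent sets is consistent, and we call it the \emph{solution} of the
circuit.

\begin{lemma}\label{lem-circuit}
From $\G$, $S$, a real-time $M$, and $H_0$, one can construct in triply
exponential time a stack circuit and a gate $g_0$ such that $S\sim H_0$ if and
only if $(g_0,\eps)$ belongs to the solution. The circuit is over $M$ extended
by one stack symbol without rules.
\end{lemma}
\begin{proof}
Add a symbol $\bot$ without rules to $\Gamma$; then $H_0\sim H_0\bot^D$, with
$D$ as in~\eqref{eq-D}. We have to decide whether the claim
$c_0=\langle S,(),H_0\bot^D\rangle$ is true. The \emph{height} of a claim
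$\langle A,\theta,H\rangle$ is that of $H$. The claim is \emph{grounded} if $H$
ends in $\bot^D$. Since $\bot$ is never popped, all claims in $\Psi(c)$ are
grounded whenever $c$ is.

\smallskip\noindent\emph{Locality.}
For a claim or a formula, appending $\gamma$ means appending it to every
configuration in it. If $c$ is a claim, then so is $c\gamma$. A transition of a
real-time system lowers the height by at most one. Hence, if $H$ has height at
least $k$, the paths of length at most $k$ from $H\gamma$ are exactly those from
$H$ with $\gamma$ appended. This has two consequences. First, a claim of height
greater than $D$ has the form $c'X$, for a claim $c'$ and $X\in\Gamma$. Second,
the construction of $\Psi\langle A,\theta,H\rangle$ only follows paths of
length at most $1+hd$ from $H$, so that
\begin{equation}\label{eq-local}
 \Psi(c\gamma)=\Psi(c)\gamma\qquad\text{if $c$ has height $D$.}
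\end{equation}

\smallskip\noindent\emph{Construction.}
Let $C$ be the set of claims of height at most $D(1+\ell)+|H_0|$. It contains
$c_0$, as well as every claim in $\Psi(c)$ when $c$ has height $D$. Let
$P\subseteq C$ be the set of claims of height less than $D$. The gates are
the pairs $\langle c,R\rangle$ with $c\in C$ and $R\subseteq P$. At $\gamma$,
such a gate is meant to assert $c\gamma$ under the assumption that $r\gamma$ is
true for all $r\in R$. Its formula depends on the height of $c$.
\begin{enumerate}
\item If the height is less than $D$, the formula is the constant true when
$c\in R$, and the constant false otherwise.
\item If the height is $D$, the formula is $\Psi(c)$ with each claim $c'$
replaced by the call $\langle c',R\rangle\cdot\eps$.
\item If the height exceeds $D$, write $c=c'X$. The formula is
\[
 \bigvee_{R'\subseteq P}\Big(\langle c',R'\rangle\cdot X\;\wedge\;
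 \bigwedge_{r\in R'}\langle rX,R\rangle\cdot\eps\Big)\;.
\]
\end{enumerate}
Put $g_0=\langle c_0,\emptyset\rangle$. The numbers $d$ and $D$ are at most
exponential, and $|\Ball(H)|\le(|\Delta|+1)^d$. Thus $C$ and the formulas
$\Psi(c)$ have doubly exponential size, and the circuit can be written in triply
exponential time.

\smallskip\noindent\emph{Completeness.}
Let $R_\gamma$ be the set of those $r\in P$ for which $r\gamma$ is true and
grounded. We check that
\[
 \{(\langle c,R_\gamma\rangle,\gamma)\mid
   c\in C,\ \gamma\in\Gamma^*,\ c\gamma\text{ is true and grounded}\}
\]
is consistent. Case (1) holds by the definition of $R_\gamma$. Case (2) follows
from~\eqref{eq-local} and Lemma~\ref{lem-claims}. In case (3) choose
$R'=R_{X\gamma}$. Then $c'(X\gamma)=c\gamma$ is true and grounded, and so is
$(rX)\gamma$ for every $r\in R'$. Finally $R_\eps=\emptyset$, because grounded
claims have height at least $D$. So if $c_0$ is true, then $(g_0,\eps)$ is in
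the solution.

\smallskip\noindent\emph{Soundness.}
Let $W$ be the solution. We define \emph{justified} pairs inductively. The pair
$(\emptyset,\eps)$ is justified. The pair $(R',X\gamma)$ is justified if there
is a justified $(R,\gamma)$ with $(\langle rX,R\rangle,\gamma)\in W$ for all
$r\in R'$. Let
\[
 Z=\{c\gamma\mid(\langle c,R\rangle,\gamma)\in W
   \text{ for some justified }(R,\gamma)\}\;.
\]
Every element of $Z$ has such a presentation in which $c$ has height exactly
$D$. Indeed, suppose that the height is less than $D$. Then $c\in R$ by (1), so
$R\ne\emptyset$. Hence $\gamma=X\gamma'$, and
$(\langle cX,R_0\rangle,\gamma')\in W$ for some justified $(R_0,\gamma')$. This
presents the same claim, with the height of $c$ increased by one. Suppose
instead that the height exceeds $D$ and $c=c'X$. Then (3) provides $R'$ such
that $(R',X\gamma)$ is justified and $(\langle c',R'\rangle,X\gamma)\in W$.
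This presents the same claim, with the height decreased by one.

For a presentation of height $D$, (2) and~\eqref{eq-local} give
$Z\models\Psi(c\gamma)$. Thus $Z$ is self-supporting. If $(g_0,\eps)\in W$,
then $c_0\in Z$, and $c_0$ is true by Lemma~\ref{lem-claims}.
\end{proof}

\subsection{From Stack Circuits to Pushdown Systems}

\begin{lemma}\label{lem-encode}
Given a stack circuit over a real-time PDS $M$ and a state $q\in Q$, one can
construct in polynomial time a real-time PDS $M'$ with the same control states
and with stack symbols $g^0,g^1$ for each gate $g$, such that the following
holds. For all $\gamma\in\Gamma^*$, the pair $(g,\gamma)$ is in the solution if
and only if $qg^0\gamma\sim qg^1\gamma$.
\end{lemma}
\begin{proof}
Introducing gates for subformulas does not change the solution on the original
gates. We may thus assume that each formula is a constant, a single atom, or
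the conjunction or disjunction of two calls $e\cdot\eps$ and $f\cdot\eps$.

The system $M'$ keeps the rules of $M$ and has no other rules for symbols of
$\Gamma$, so configurations of $M$ keep their behaviour. It has two actions
$a,b$, the symbols $g^i$, and symbols $[e^i,f^j]$ with the rules
$q[e^i,f^j]\step a qe^i$ and $q[e^i,f^j]\step b qf^j$. The rules for $g^0$ and
$g^1$ are as follows, where $i$ ranges over $\{0,1\}$.
\begin{center}
\begin{tabular}{ll}
\toprule
Formula of $g$ & Rules\\
\midrule
true & none\\
false & $qg^0\step a qg^0$\\
$[H\approx H']$ & $qg^0\step a H$,\quad $qg^1\step a H'$\\
$e\cdot\beta$ & $qg^i\step a qe^i\beta$\\
$e\cdot\eps\wedge f\cdot\eps$ & $qg^i\step a qe^i$,\quad $qg^i\step b qf^i$\\
$e\cdot\eps\vee f\cdot\eps$ & $qg^0\step a q[e^i,f^i]$,\quad
                              $qg^1\step a q[e^i,f^{1-i}]$\\
\bottomrule
\end{tabular}
\end{center}
The set of all $(g,\gamma)$ with $qg^0\gamma\sim qg^1\gamma$ is consistent. For
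a disjunction this is Fact~\ref{f-or}. For the constant false, the two
configurations are never bisimilar. In the remaining cases each action has at
most one successor on either side, and these successors must be bisimilar.

Conversely, we have $qg^0\gamma\sim_kqg^1\gamma$ for all $(g,\gamma)$ in the
solution, by induction on $k$. For a disjunction the induction step is
Fact~\ref{f-or}. In the other cases the two configurations enable the same
actions, and the corresponding successors are either bisimilar (for a test) or
come from a pair in the solution.
\end{proof}

\section{Complexity Bounds}\label{sec-bounds}

\subsection{Upper Bounds}
Composing Lemmata~\ref{lem-circuit} and~\ref{lem-encode} proves our main result.

\begin{theorem}\label{th-red}
Let $S$ be a nullary nonterminal of a first-order grammar, and $H_0$ a
configuration of a real-time PDS with $m$ control states. In triply exponential
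time one can construct a real-time PDS with $m$ control states and two of its
configurations $qY,qZ$ of height one, such that $S\sim H_0$ if and only if
$qY\sim qZ$.
\end{theorem}

\begin{corollary}\label{cor-up}
For each fixed $m$, bisimilarity between arbitrary first-order grammars and
real-time pushdown systems with $m$ control states is in $\F{m+4}$. For $m=1$
it is in $5$-\EXP.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th-js}; the class $\F{m+4}$ is closed under elementary
reductions~\cite{Sch16}. For $m=1$ the constructed system is a BPA, and
bisimilarity of BPA is in $2$-\EXP~\cite{BCS95,Jan13}.
\end{proof}

\subsection{Lower Bounds for Fixed Specifications}
A \emph{reset machine} with $k$ counters is a finite directed graph with an
initial vertex $s_0$ and a target vertex $s_f$. Its edges are labelled by
operations from
\[
 O_k=\{\mathit{inc}_j,\mathit{dec}_j,\mathit{res}_j\mid1\le j\le k\}\;,
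\]
which increment a counter, decrement it, or set it to zero. A sequence of
operations is \emph{legal} if, started with all counters at zero, it never
decrements a zero counter.

\begin{problem}[Control-State Reachability]\leavevmode
\begin{description}
\item[input] A reset machine with $k$ counters.
\item[question] Is some path from $s_0$ to $s_f$ labelled by a legal sequence?
\end{description}
\end{problem}

This problem is $\F k$-hard for each fixed $k\ge3$~\cite{Schn10,Sch17}. It is
also the source of the lower bounds in~\cite{Jan14,ZYLX20}, from which we borrow
the idea of testing a counter by comparing two lengths. There, both processes
depend on the machine. We postpone all tests until the whole run has been
pushed, so that they can be carried out by a system that depends on $k$ alone.

\begin{theorem}\label{th-low}
For each $k$ there is a configuration $H_k$ of a real-time PDS with $k+3$
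control states, such that control-state reachability with $k$ counters reduces
in logarithmic space to non-bisimilarity with $H_k$. Hence, for every $m\ge6$,
bisimilarity with some fixed real-time $m$-state process is $\F{m-3}$-hard.
\end{theorem}
\begin{proof}
The control states are $q_0,\dots,q_k,p_0,p_1$. The stack symbols are the
operations, three symbols $U,G,Z$, and pairs $[p,q]$ of control states. A word
$\gamma\in O_k^*$ records a sequence of operations, the latest one first, and
we call $\gamma$ legal if that sequence is. For $j\ge1$, let $\val_j(\gamma)$
be the number of $\mathit{inc}_j$ minus the number of $\mathit{dec}_j$ in the
longest prefix of $\gamma$ without $\mathit{res}_j$. Let $\val_0(\gamma)=0$. If
$\gamma$ is legal, then $\val_j(\gamma)$ is the value of counter $j$. By
considering the earliest illegal operation, we see that $\gamma$ is illegal if
and only if it has a suffix $\mathit{dec}_j\delta$ with $\val_j(\delta)=0$.

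\smallskip\noindent\emph{Testing a counter.}
For $0\le j\le k$ and $X\in O_k$, take the rules $q_jU\step a q_j$ and
\[
 q_jX\step a\begin{cases}
  q_jUU&\text{if }X=\mathit{inc}_j,\\
  q_j&\text{if }X=\mathit{dec}_j,\\
  q_0U&\text{if }X=\mathit{res}_j,\\
  q_jU&\text{otherwise.}
 \end{cases}
\]
There is no rule for $q_jZ$. Thus $q_j\gamma Z$ performs exactly
$2|\gamma|+\val_j(\gamma)$ actions $a$ and stops. So
$q_0\gamma Z\sim q_j\gamma Z$ if and only if $\val_j(\gamma)=0$.

\smallskip\noindent\emph{Testing a run.}
Take $p_0Z\step b p_0Z$, and no rule for $p_1Z$. For $X\in O_k$ other than a
decrement, take $p_0X\step a p_0$ and $p_1X\step a p_1$. For
$X=\mathit{dec}_j$, take
\begin{align*}
 p_0X&\step a q_0[p_0,q_0], & p_0X&\step a q_0[p_1,q_j],\\
 p_1X&\step a q_0[p_0,q_j], & p_1X&\step a q_0[p_1,q_0],
\end{align*}
where $q_0[p,q]\step a p$ and $q_0[p,q]\step b q$. By Fact~\ref{f-or}, we have
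$p_0\mathit{dec}_j\delta Z\sim p_1\mathit{dec}_j\delta Z$ if and only if
$p_0\delta Z\sim p_1\delta Z$ or $\val_j(\delta)=0$. Induction on $\gamma$ now
gives
\begin{equation}\label{eq-legal}
 p_0\gamma Z\sim p_1\gamma Z\quad\text{if and only if}\quad
 \gamma\text{ is illegal.}
\end{equation}

\smallskip\noindent\emph{The two processes.}
The specification is $H_k=q_0GZ$, with the rules $q_0G\step X q_0GX$ for
$X\in O_k$ and $q_0G\step\# p_1$. Given a reset machine, the implementation
extends this system with a symbol $G_s$ for each vertex $s$ and the rules
\begin{itemize}
\item $q_0G_s\step X q_0G_{s'}X$ for each edge from $s$ to $s'$ labelled $X$,
\item $q_0G_s\step X q_0GX$ for each $X\in O_k$,
\item $q_0G_s\step\# p_1$ for $s\ne s_f$, and $q_0G_{s_f}\step\# p_0$.
\end{itemize}
It starts in $q_0G_{s_0}Z$. Suppose that a legal $\gamma$ records a path from
$s_0$ to $s_f$. By following this path and then performing $\#$, the
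implementation reaches $p_0\gamma Z$. The only matching path from $H_k$ ends in
$p_1\gamma Z$, so the two processes are not bisimilar by~\eqref{eq-legal}.

Suppose that there is no such $\gamma$. Consider the pairs
$(q_0G_s\gamma Z,\,q_0G\gamma Z)$ where $\gamma$ records a path from $s_0$ to
$s$. By~\eqref{eq-legal}, their union with $\sim$ is a bisimulation, and it
contains the initial pair.
\end{proof}

\section{Deterministic Specifications}\label{sec-det}

In this section $M$ is deterministic and may have silent rules. The grammar
$\G$ remains arbitrary. We write $H\cdot u$ for the configuration reached from
$H$ by the word $u$, if there is one; then $u$ is a \emph{trace} of $H$. Two
configurations are related by $\sim_k$ exactly when they have the same traces
of length at most $k$. Let $\sep_M(k)$ be the least $L$ such that $\sim_L$ and
$\sim$ coincide on configurations of height at most $k$. This function does not
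depend on the implementation. Throughout, put
\[
 n=\|\G\|+d+|M|+|H_0|\;.
\]

\subsection{Context Words}
Determinism removes the choices from Lemma~\ref{lem-claims}. Let
$\rho=(A\step a t)$ be a rule and $\pi$ a position in the tree $t$. If the path
from the root to $\pi$ leaves nodes labelled $B_1,\dots,B_k$ through their
arguments $i_1,\dots,i_k$, put
\[
 v_{\rho,\pi}=a\,w_{B_1,i_1}\cdots w_{B_k,i_k}\;.
\]
This word has length at most $D$. \emph{Context words} are defined inductively.
The empty word is a context word for $S$. If $u$ is one for $A$, $\rho$ is a
rule for $A$, and the position $\pi$ of $\rho$ is labelled by $B\in\N$, then
$uv_{\rho,\pi}$ is one for $B$. The \emph{local pairs} of $A$ are the pairs
$(v_{\rho,\pi},w_{A,j})$, where $\rho$ is a rule for $A$ and $\pi$ is labelled
by $x_j$.

\begin{lemma}\label{lem-context}
We have $S\sim H_0$ if and only if the following hold for every $A\in\N$ and
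every context word $u$ for $A$.
\begin{enumerate}
\item The configuration $H=H_0\cdot u$ exists and enables exactly the actions
of the rules for $A$. For every local pair $(v,w)$ of $A$, both $H\cdot v$ and
$H\cdot w$ exist.
\item For every local pair $(v,w)$ of $A$, we have $H\cdot v\sim H\cdot w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $S\sim H_0$. Some path labelled $u$ leads from $S$ to a term
$A(\theta)$. By determinism, $H=H_0\cdot u$ is bisimilar to this term. Both
words of a local pair label paths from $A(\theta)$ to the same $\theta_j$.
Hence $H\cdot v$ and $H\cdot w$ exist and are bisimilar to $\theta_j$.

Conversely, assume (1) and (2). Let $Z$ consist of the claims
$\langle A,\theta,H\rangle$ with $H=H_0\cdot u$ for a context word $u$ for $A$,
and $\theta_j=H\cdot w_{A,j}$. The $\theta_j$ exist, since by our normal form
each $x_j$ occurs in some rule for $A$. For such a claim and a rule
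$\rho=(A\step a t)$, we show that
$Z\models\Phi(t|_\pi,\theta,H\cdot v_{\rho,\pi})$ for all positions $\pi$,
proceeding from the leaves to the root. At a variable this is (2). At a
nonterminal $B$, choose $\theta'_i=H\cdot v_{\rho,\pi}w_{B,i}$. The resulting
claim is in $Z$, because $uv_{\rho,\pi}$ is a context word for $B$. The other
conjuncts are the statements for the children of $\pi$.

At the root we obtain $Z\models\Phi(t,\theta,H\cdot a)$. Together with (1),
this shows that $Z$ is self-supporting. It contains $\langle S,(),H_0\rangle$,
so Lemma~\ref{lem-claims} applies.
\end{proof}

Let $R_A$ be the set of those configurations $H_0\cdot u$ that exist, where $u$
ranges over the context words for $A$.

\begin{lemma}\label{lem-post}
In time $\poly(n)$ one can check condition \textup{(1)} for all $A$ and $u$, and
construct nondeterministic finite automata for the languages
$\{\gamma\mid p\gamma\in R_A\}$, where $p\in Q$ and $A\in\N$.
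\end{lemma}
\begin{proof}
Consider an unlabelled pushdown system with control states $(p,z,B)$, where $z$
is a suffix of some $v_{\rho,\pi}$. In a state $(p,az,B)$, it applies a silent
rule of $M$, or it applies an $a$-rule of $M$ and removes $a$. From
$(p,\eps,A)$ it may move to $(p,v_{\rho,\pi},B)$, for any rule $\rho$ for $A$
and position $\pi$ labelled $B$. Start it in $H_0$ with the annotation
$(\eps,S)$. Then $(p,\eps,A)\gamma$ is reachable exactly when $p\gamma\in R_A$.
An automaton for the reachable configurations of a pushdown system is
computable in polynomial time~\cite{BEM97,EHRS00}.

For (1), we add control states that, from $(p,\eps,A)$, try in the same way to
read a final word. This word is a single action, or one of the words
$v_{\rho,\pi}$ and $w_{A,j}$ belonging to $A$. The automaton shows whether a
given attempt can succeed and whether it can get stuck. This decides (1),
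because all $H_0\cdot u$ exist if no attempt to read a $v_{\rho,\pi}$ gets
stuck.
\end{proof}

\subsection{Short Stacks Suffice}
Condition (2) involves infinitely many configurations. We reduce it to finitely
many by linear algebra. Let $\ser$ be the ring of power series in the
noncommuting variables $\Sigma$, and write $f(u)$ for the coefficient of $u$ in
$f$. Let $\tr(H)\in\ser$ be the sum of all traces of $H$.

\subsubsection*{Stack Symbols as Matrices}
We use matrices indexed by $Q\cup\{\circ\}$, and denote the unit rows by $e_p$.
Define a morphism $\mu$ from $\Gamma^*$ to such matrices over $\ser$ by
$e_\circ\mu(X)=e_\circ$ and, for $p\in Q$,
\begin{equation}\label{eq-mu}
 e_p\mu(X)=\begin{cases}
  e_q&\text{if }pX\step\eps q,\\
  e_\circ+\sum_{pX\step a q\beta}a\,e_q\mu(\beta)&\text{otherwise.}
 \end{cases}
\end{equation}
Every recursive occurrence of $\mu$ is preceded by a letter. Hence these
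equations have a unique solution, and their $i$th iterate is correct on all
words shorter than $i$. With $\mathbf 1$ the column of ones, we have
\begin{equation}\label{eq-tr}
 \tr(p\gamma)=e_p\,\mu(\gamma)\,\mathbf 1\;.
\end{equation}
To see this, compare the coefficients of a word $u$, by induction on $|u|$ and
then on $|\gamma|$. Both sides equal $1$ for $\gamma=\eps$, and both are
unchanged by a silent step. In the remaining case, each side is $1$ plus the
sum, over the applicable rules, of $a$ times its value at the successor.

\begin{lemma}\label{lem-short}
Let $T\subseteq\Gamma^*$ be accepted by a finite automaton with $N$ states, and
let $p\in Q$ and $v,w\in\Sigma^*$. Suppose that $p\gamma\cdot v$ and
$p\gamma\cdot w$ exist for all $\gamma\in T$. If they are bisimilar for all
$\gamma\in T$ of length at most
\[
 K_0=N(m+1)(|v|+|w|+1)\;,
\]
then they are bisimilar for all $\gamma\in T$.
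\end{lemma}
\begin{proof}
The ring $\ser$ embeds in a division ring $\mathbb D$. Indeed, order the free
group on $\Sigma$ first by total exponent and then by any bi-invariant order.
This order is bi-invariant and well-orders $\Sigma^*$, so we may take for
$\mathbb D$ the Mal'cev--Neumann ring of series with well-ordered
support~\cite{Neu49}.

For a word $z$, let $z^{-1}f$ be the series with $(z^{-1}f)(u)=f(zu)$. Let
$\tau(\gamma)$ be the column with the entries
\[
 \tau(\gamma)_{q,z}=z^{-1}\big(e_q\mu(\gamma)\mathbf 1\big)\;,
\]
where $q\in Q\cup\{\circ\}$ and $z$ is a suffix of $v$ or of $w$. The product
rule
\[
 z^{-1}(fg)=(z^{-1}f)\,g+\sum_{z=z'z'',\ z''\ne\eps}f(z')\,(z'')^{-1}g
\]
shows that $\tau(X\gamma)=\nu(X)\tau(\gamma)$, for a matrix $\nu(X)$ over
$\ser$ that does not depend on $\gamma$. By~\eqref{eq-tr}, for $\gamma\in T$
the condition $p\gamma\cdot v\sim p\gamma\cdot w$ is the linear equation
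$\tau(\gamma)_{p,v}=\tau(\gamma)_{p,w}$.

For a state $s$ of the automaton, let $V_s^i$ be the right $\mathbb D$-space
spanned by the $\tau(\gamma)$ such that $|\gamma|\le i$ and $\gamma$ is accepted
from $s$. These spaces increase with $i$, and
\[
 V_s^{i+1}=V_s^0+\sum_{s\step X s'}\nu(X)V_{s'}^i\;.
\]
If none of them grows at some step, then none grows later. Their dimensions add
up to at most $K_0$, so they are constant from $i=K_0$ on. Hence each
$\tau(\gamma)$ with $\gamma\in T$ is a right linear combination of columns
$\tau(\gamma')$ with $\gamma'\in T$ and $|\gamma'|\le K_0$. It therefore
satisfies the linear equation if they do.
\end{proof}

\subsection{The Algorithm}
There may still be exponentially many stacks of length at most $K_0$. We treat
them all by a single polynomial identity test. The use of nilpotent matrices to
test a series up to a given degree is familiar from~\cite{BW05};
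see~\cite{Mak22} for a related test on grammars.

\begin{theorem}\label{th-det}
There are a polynomial $K$ and a randomised algorithm with the following
properties. The input consists of $\G$, $S$, a deterministic PDS $M$, a
configuration $H_0$, and a number $L\ge\sep_M(K(n))$. The algorithm runs in time
$\poly(n,L)$. It always accepts if $S\sim H_0$, and otherwise rejects with
probability at least $1/2$.
\end{theorem}
\begin{proof}
We check condition (1) of Lemma~\ref{lem-context} by Lemma~\ref{lem-post}, and
reject if it fails. For condition (2), we consider in turn each $A\in\N$, each
$p\in Q$, and each local pair $(v,w)$ of $A$. Take an automaton with one initial
state for $T=\{\gamma\mid p\gamma\in R_A\}$, and let $K_0$ be as in
Lemma~\ref{lem-short}. If $|\gamma|\le K_0$, then $p\gamma\cdot v$ and
$p\gamma\cdot w$ have height at most $K_0+\ell D$. We choose the polynomial $K$
to bound this number. By Lemma~\ref{lem-short} and the assumption on $L$,
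condition (2) fails for $A,p,v,w$ if and only if
\begin{equation}\label{eq-fail}
 \tr(p\gamma)(vy)\ne\tr(p\gamma)(wy)
 \quad\text{for some $\gamma\in T$ and $y\in\Sigma^*$ with }
 |\gamma|\le K_0,\ |y|\le L\;.
\end{equation}

Introduce commuting indeterminates $\xi_{a,i}$ and $\eta_{e,i}$, where
$a\in\Sigma$ and $e$ is a transition of the automaton. For a word
$y=a_1\cdots a_j$, put $\xi^y=\prod_i\xi_{a_i,i}$. For an accepting run
$\sigma=e_1\cdots e_j$, put $\eta^\sigma=\prod_i\eta_{e_i,i}$, and let
$\gamma_\sigma$ be the word that it reads. Consider the polynomial
\[
 \Pi=\sum_{|\sigma|\le K_0}\;\sum_{|y|\le L}
 \big(\tr(p\gamma_\sigma)(vy)-\tr(p\gamma_\sigma)(wy)\big)\,\eta^\sigma\xi^y\;.
\]
Its monomials are distinct, its coefficients lie in $\{-1,0,1\}$, and its
degree is at most $K_0+L$. Over any field, it is thus nonzero exactly
when~\eqref{eq-fail} holds. We evaluate it at a random point over a prime field
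of polynomial size greater than $2(K_0+L)$, and reject if the value is not zero.
The error bound then follows from the Schwartz--Zippel lemma.

It remains to evaluate $\Pi$ in polynomial time. Form an acyclic weighted
automaton from two paths of weight one, spelling the nonempty words $v$ and
$w$, which both end in a state $0$. Continue with states $1,\dots,L$ and with
$a$-transitions of weight $\xi_{a,i}$ from $i-1$ to $i$. Its transition
matrices define a ring morphism $f\mapsto\hat f$ on series with integer
coefficients, which annihilates all words longer than $D+L$. Let the row
$\iota$ have the entries $1$ and $-1$ at the starts of the two paths. Let the
column $\varphi$ have the entry $1$ at the states $0,\dots,L$. All other
entries of $\iota$ and $\varphi$ are zero. Then
\[
 \iota\hat f\varphi=\sum_{|y|\le L}\big(f(vy)-f(wy)\big)\xi^y\;.
\]
The block matrices $\hat\mu(X)$ are obtained by iterating~\eqref{eq-mu}
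$D+L+1$ times. For a state $s$ of the automaton for $T$, let $b_s$ be the block
column $\hat{\mathbf 1}$ if $s$ is accepting, and zero otherwise. Compute
\[
 Y_{s,K_0+1}=b_s\;,\qquad
 Y_{s,i}=b_s+\sum_{e=(s\step X s')}\eta_{e,i}\,\hat\mu(X)\,Y_{s',i+1}
\]
for $i=K_0,\dots,1$. If $Y$ is the block of $Y_{s,1}$ with index $p$, for the
initial state $s$, then $\Pi=\iota Y\varphi$ by~\eqref{eq-tr}.
\end{proof}

\begin{corollary}\label{cor-det}
Bisimilarity with any fixed configuration of a deterministic PDS is decidable,
with one-sided error, in time $\poly(\|\G\|,d)\le2^{\poly(|\G|)}$. There is a
computable function $f$ such that the language equivalence of two DPDA over the
same alphabet, of sizes $n_1$ and $n_2$, is decidable with one-sided error in
time $f(n_1)\cdot2^{\poly(n_2)}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th-quad} to the translation of $M$ alone. It gives a number
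$\kappa_M$, computable from $M$, with $\sep_M(k)\le\kappa_M(k+1)^2$ for all
$k$. Now use Theorem~\ref{th-det} with $L=\kappa_M(K(n)+1)^2$.

For languages, we transform each DPDA separately, in polynomial time. As in the
usual complementation construction, we make it read every input and remember
whether it has met an accepting state since the last letter. When it has, and
no silent step is pending, we enable a fresh action leading to a dead state.
The languages are equal exactly when the resulting deterministic processes are
bisimilar. We keep the first as the specification and translate the second into
a first-order grammar.
\end{proof}

The function $f$ disappears for any class of specifications with a good bound
on $\sep_M$. Call a real-time PDS \emph{visibly pushdown} if, in its rules
$pX\step a q\beta$, the length of $\beta$ depends only on $a$.

\begin{corollary}
Bisimilarity between first-order grammars and deterministic visibly pushdown
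systems, both part of the input, is decidable in randomised exponential time.
\end{corollary}
\begin{proof}
Take two non-bisimilar configurations of height at most $k$, and pad both to
height $k+1$ with a symbol without rules. On common traces their stacks move
together. They are thus simulated by a PDS of polynomial size, whose states and
stack symbols are pairs. Consider a shortest path to a configuration whose two
components enable different actions. It pops at most $k$ of the initial
symbols, and then reaches a certain control state and top symbol without
popping the next one. Each of these parts has length at most $2^{\poly(|M|)}$,
by the usual bound on shortest runs of pushdown systems. Hence
$\sep_M(k)\le(k+1)2^{\poly(|M|)}$, and Theorem~\ref{th-det} applies.
\end{proof}

\section{Concluding Remarks}

By Corollary~\ref{cor-up} and Theorem~\ref{th-low}, no fixed real-time
specification has an \ACK-hard bisimilarity problem, yet no single class $\F k$
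contains all these problems. We do not know whether the first statement remains
true for nondeterministic specifications with silent steps, for which the
locality property~\eqref{eq-local} fails. For DPDA, Theorem~\ref{th-det}
confines any super-exponential cost to the function $\sep_M$ of one automaton,
whichever we prefer. Bounding this function in general remains the central
problem. It would also be interesting to remove the randomness and the
dependence on $d$, which would put equivalence with every fixed DPDA in
polynomial time.

\begin{thebibliography}{99}\small
\bibitem{BGS92} J.~Balc\'azar, J.~Gabarr\'o, and M.~S\'antha. Deciding
bisimilarity is P-complete. \emph{Formal Aspects Comput.} 4, 1992.
\bibitem{BW05} A.~Bogdanov and H.~Wee. More on noncommutative polynomial
identity testing. In \emph{Proc.\ CCC}, 2005.
\bibitem{BEM97} A.~Bouajjani, J.~Esparza, and O.~Maler. Reachability analysis
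of pushdown automata: application to model-checking. In \emph{Proc.\ CONCUR},
1997.
\bibitem{BCS95} O.~Burkart, D.~Caucal, and B.~Steffen. An elementary
bisimulation decision procedure for arbitrary context-free processes. In
\emph{Proc.\ MFCS}, 1995.
\bibitem{EHRS00} J.~Esparza, D.~Hansel, P.~Rossmanith, and S.~Schwoon.
Efficient algorithms for model checking pushdown systems. In \emph{Proc.\ CAV},
2000.
\bibitem{GP23} S.~G\"oller and P.~Parys. Weak bisimulation finiteness of
pushdown systems with deterministic $\eps$-transitions is 2-ExpTime-complete.
In \emph{Proc.\ SODA}, 2023. arXiv:2608.10583.
\bibitem{GF80} S.~A. Greibach and E.~P. Friedman. Superdeterministic PDAs: a
subcase with a decidable inclusion problem. \emph{J.~ACM} 27, 1980.
\bibitem{HK91} T.~Harju and J.~Karhum\"aki. The equivalence problem of
multitape finite automata. \emph{Theor.\ Comput.\ Sci.} 78, 1991.
\bibitem{Jan12} P.~Jan\v car. Decidability of DPDA language equivalence via
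first-order grammars. In \emph{Proc.\ LICS}, 2012.
\bibitem{Jan13} P.~Jan\v car. Bisimilarity on Basic Process Algebra is in
2-ExpTime (an explicit proof). \emph{Log.\ Methods Comput.\ Sci.} 9, 2013.
\bibitem{Jan14} P.~Jan\v car. Equivalences of pushdown systems are hard. In
\emph{Proc.\ FoSSaCS}, 2014.
\bibitem{Jan21} P.~Jan\v car. Equivalence of pushdown automata via first-order
grammars. \emph{J.~Comput.\ Syst.\ Sci.} 115, 2021. arXiv:1812.03518.
\bibitem{JS19} P.~Jan\v car and S.~Schmitz. Bisimulation equivalence of
first-order grammars is ACKERMANN-complete. In \emph{Proc.\ LICS}, 2019.
\bibitem{JSr08} P.~Jan\v car and J.~Srba. Undecidability of bisimilarity by
Defender's forcing. \emph{J.~ACM} 55, 2008.
\bibitem{Kie13} S.~Kiefer. BPA bisimilarity is EXPTIME-hard.
\emph{Inf.\ Process.\ Lett.} 113, 2013.
\bibitem{KM10} A.~Ku\v cera and R.~Mayr. On the complexity of checking semantic
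equivalences between pushdown processes and finite-state processes.
\emph{Inf.\ Comput.} 208, 2010.
\bibitem{Mak22} V.~Makarov. Cocke--Younger--Kasami--Schwartz--Zippel algorithm
and relatives. arXiv:2212.03861, 2022.
\bibitem{Neu49} B.~H. Neumann. On ordered division rings.
\emph{Trans.\ Amer.\ Math.\ Soc.} 66, 1949.
\bibitem{OIH81} M.~Oyamaguchi, Y.~Inagaki, and N.~Honda. The equivalence
problem for two dpda's, one of which is a finite-turn or one-counter machine.
\emph{J.~Comput.\ Syst.\ Sci.} 23, 1981.
\bibitem{Sch16} S.~Schmitz. Complexity hierarchies beyond Elementary.
\emph{ACM Trans.\ Comput.\ Theory} 8, 2016.
\bibitem{Sch17} S.~Schmitz. \emph{Algorithmic Complexity of Well-Quasi-Orders}.
Habilitation thesis, ENS Paris-Saclay, 2017.
\bibitem{Schn10} Ph.~Schnoebelen. Revisiting Ackermann-hardness for lossy
counter machines and reset Petri nets. In \emph{Proc.\ MFCS}, 2010.
\bibitem{Sen01} G.~S\'enizergues. $L(A)=L(B)$? Decidability results from
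complete formal systems. \emph{Theor.\ Comput.\ Sci.} 251, 2001.
\bibitem{Sen05} G.~S\'enizergues. The bisimulation problem for equational
graphs of finite out-degree. \emph{SIAM J.~Comput.} 34, 2005.
\bibitem{Sti02} C.~Stirling. Deciding DPDA equivalence is primitive recursive.
In \emph{Proc.\ ICALP}, 2002.
\bibitem{Wal01} I.~Walukiewicz. Pushdown processes: games and model-checking.
\emph{Inf.\ Comput.} 164, 2001.
\bibitem{ZYLX20} W.~Zhang, Q.~Yin, H.~Long, and X.~Xu. Bisimulation equivalence
of pushdown automata is Ackermann-complete. In \emph{Proc.\ ICALP}, 2020.
\end{thebibliography}
\end{document}
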